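\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The far field of a nematic colloid]{Convergence, Logarithms and Uniqueness in the Far Field of a Nematic Colloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maps $n\colon\R^3\setminus G\to\Sp$ which minimize the Oseen--Frank energy around a particle $G$ and tend to a constant $n_0$ at infinity. In the one-constant case, Alama, Bronsard, Lamy and Venkatraman expanded such maps up to $\OO(1/r^4)$ and identified the $1/r$ term for almost every $n_0$. We prove that in this case the full expansion converges, and that far fields are in bijection with decaying harmonic functions. For arbitrary elastic constants we obtain an expansion to all orders in $1/r$ and $\log r$, and we show that it is free of logarithms for all minimizers if and only if the three constants are equal. We extend the characterization of the leading term to all constants and every $n_0$, and show that this term can be multivalued. Finally, in the one-constant case, the higher multipoles are determined by the particle and $n_0$ for generic strong anchoring, but not in general.
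\end{abstract}

\maketitle

\section{Introduction}

A colloidal particle disturbs the alignment of a surrounding nematic liquid crystal over distances much larger than its own size. Following Brochard and de Gennes \cite{BdG}, physicists describe this far field by an analogy with electrostatics, see e.g.\ \cite{LPCS}. The analogy rests on two postulates:
\begin{itemize}
\item up to nonlinear corrections, the far field is a multipole series for the linearized equilibrium equation;
\item the multipoles are determined by the particle and by the alignment at infinity.
\end{itemize}

Alama, Bronsard, Lamy and Venkatraman \cite{ABLV} examined both postulates in the one-constant approximation. They expanded finite-energy minimizers in powers of $1/r$, where $r=|x|$, with an error $\OO(1/r^4)$, and noted that their method extends to stationary maps and to higher orders. They also showed that, for almost every alignment at infinity, the coefficient of $1/r$ is a multiple of the gradient of the minimal energy. That coefficient governs the Coulomb-like interaction between distant particles \cite{BLSV}. They left open the case of unequal elastic constants, the exceptional alignments, and the determination of the higher coefficients. This article addresses those three questions, as well as the convergence of the expansion.

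Given splay, twist and bend constants $k=(k_1,k_2,k_3)\in(0,\infty)^3$, we set $\kappa=\min k_i$ and
\begin{equation}\label{eq:W}
W(n,\nabla n)=\kappa|\nabla n|^2+(k_1-\kappa)(\dv n)^2+(k_2-\kappa)(n\cdot\curl n)^2+(k_3-\kappa)|n\times\curl n|^2 .
\end{equation}
This is the Oseen--Frank density, with the saddle-splay null Lagrangian chosen as in \cite{HKL86} to make it coercive. The one-constant case is $k=(1,1,1)$, for which $W=|\nabla n|^2$. An $\Sp$-valued map is \emph{locally minimizing} if no compactly supported modification lowers its energy. When $n$ has a limit $n_0$ at infinity, we describe it for large $r$ by its transverse part $u$:
\[
n=u+\sqrt{1-|u|^2}\,n_0,\qquad u\in n_0^\perp .
\]

In informal terms, we show that:
\begin{itemize}
\item with one constant, $u$ is a convergent series in powers of $1/r$, freely parametrized by its multipoles (Theorem~\ref{t:conv});
\item for every other ratio of the constants, logarithms appear (Theorems~\ref{t:frank} and~\ref{t:log});
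\item the possible leading terms generate the superdifferential of the minimal energy, and need not be unique (Theorems~\ref{t:torque} and~\ref{t:examples});
\item the second postulate holds to all orders for generic strong anchoring, and can fail at each order beyond the first (Theorem~\ref{t:higher}).
\end{itemize}

\subsection{Far-field expansion for harmonic maps}

The first result strengthens \cite[Theorem~1.1]{ABLV}. It assumes neither finite energy nor the existence of a limit.

\begin{thm}\label{t:conv}
Let $k=(1,1,1)$, $n\in H^1_{loc}(\R^3\setminus\overline B_1;\Sp)$ and
\[
\Theta=\liminf_{R\to\infty}\frac1R\int_{B_R\setminus B_2}|\nabla n|^2 .
\]
Assume that $n$ is locally minimizing and $\Theta<8\pi$, or that $n$ is stationary harmonic and $\Theta=0$.
\begin{enumerate}
\item[(a)] The map $n$ has a limit $n_0$ at infinity, and there is a map $w$, real analytic near $0\in\R^3$, such that $u(x)=r^{-1}w(x/r^2)$ for large $r$. Thus $u=\sum_{m\ge1}u_m$ is, for large $r$, a convergent series of functions $u_m$ homogeneous of degree $-m$.
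\item[(b)] Let $h_m$ be the component of $u_m$ on the spherical harmonics of degree $m-1$. Then $u_m-h_m$ is a universal polynomial function of $h_1,\dots,h_{m-2}$, and $h=\sum h_m$ converges for large $r$. The correspondence $n\mapsto h$ is a bijection from the germs at infinity of such maps with limit $n_0$ onto the germs of $n_0^\perp$-valued harmonic functions tending to $0$.
\item[(c)] If $h_m$ is the first nonzero multipole, then $u=h+\OO(1/r^{3m})$, and $u_{3m}$ is not harmonic.
\end{enumerate}
\end{thm}

The threshold $8\pi$ is sharp, since $x/|x|$ is locally minimizing \cite{BCL} and has $\Theta=8\pi$. The exponent in (c) is the one predicted in the physics literature, see \cite{Sen}. With $h_1=v_0/r$, the first terms are
\[
n=n_0+h_1+h_2+h_3-\frac{|v_0|^2}{6r^3}v_0-\Big(\frac{|v_0|^2}{2r^2}+\frac{v_0\cdot h_2}{r}\Big)n_0+\OO\Big(\frac1{r^4}\Big).
\]
The two numerical factors in the $n_0$ component are forced by $|n|=1$. They correct those printed in the arXiv version of \cite[Theorem~1.1]{ABLV}.

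\begin{rem}
Proving convergence of a multipole expansion through analyticity after inversion is an idea of Beig and Simon \cite{BS} in general relativity. For the minimal surface and Monge--Amp\`ere equations, the Kelvin transform at infinity is studied by Han and Wang \cite{HW}, and a parametrization by harmonic functions analogous to (b) is obtained by Han and Hung \cite{HH}.
\end{rem}

\subsection{Unequal elastic constants}

Let $L$ be the linearized operator at $n_0$, defined by $\int W(n_0,\nabla\varphi)=\int\varphi\cdot L\varphi$ for $\varphi\in C_c^\infty(\R^3;n_0^\perp)$. Let $\Phi$ be its decaying fundamental matrix, normalized by $L\Phi=4\pi\delta_0\,\mathrm{Id}$, so that $\Phi=1/r$ in the one-constant case. The space of \emph{multipoles} of order $m$ is
\[
\mathbf H_m=\operatorname{span}\{\partial^\alpha\Phi\,v\colon|\alpha|=m-1,\ v\in n_0^\perp\}.
\]

\begin{thm}\label{t:frank}
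Let $k\in(0,\infty)^3$, and let $n$ be locally minimizing in $\R^3\setminus\overline B_1$ with finite energy. Then $n$ has a limit $n_0$, and for every $M\ge1$
\begin{equation}\label{eq:expansion}
u=\sum_{m=1}^Mu_m+\OO\Big(\frac{(\log r)^{M/2}}{r^{M+1}}\Big),\qquad u_m=\sum_{0\le2j<m}u_{mj}\,(\log r)^j,
\end{equation}
where $u_{mj}$ is smooth and homogeneous of degree $-m$. The expansion may be differentiated termwise. We have $u_1=h_1=\Phi v_0$ for some $v_0\in n_0^\perp$, and $u_m$ is the sum of a multipole $h_m\in\mathbf H_m$ and of a polynomial function of $h_1,\dots,h_{m-1}$ that does not depend on $n$.

Conversely, every finite sequence $h_1,\dots,h_M$ arises from a smooth map which minimizes the energy outside some ball, for its own boundary values and limit.
\end{thm}

This confirms the expectation, stated in \cite[Remark~1.2]{ABLV}, that the far field is governed by $L$. However, an expansion in pure powers turns out to be special to the one-constant approximation.

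\begin{thm}\label{t:log}
In the setting of Theorem~\ref{t:frank}:
\begin{enumerate}
\item[(a)] The expansions of all minimizers are free of logarithms if and only if $k_1=k_2=k_3$.
\item[(b)] The first logarithmic coefficient $u_{31}$ is a cubic function of $v_0$ alone. There is a relatively closed set $Z\subset(0,\infty)^3$ of measure zero, disjoint from $\{k_1=k_2\ne k_3\}$, such that for $k\notin Z$ we have $u_{31}\ne0$ whenever $v_0\ne0$.
\end{enumerate}
\end{thm}

So for almost all constants, every minimizer with a monopole has a term of size $r^{-3}\log r$, which is larger than the quadrupole. We do not know whether $Z$ can be taken to be the diagonal, nor whether \eqref{eq:expansion} converges for unequal constants.

\subsection{Characterization of the leading-order term}

Now let $G\subset\R^3$ be a smooth bounded open set and $\Omega=\R^3\setminus\overline G$. As in \cite{ABLV}, the anchoring is any weakly lower semicontinuous $F_s\colon H^{1/2}(\partial G;\Sp)\to[0,\infty]$ which is not identically infinite. We set
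\begin{gather*}
E(n)=\int_\Omega W(n,\nabla n)+F_s(n_{|\partial G}),\qquad \hat E(n_0)=\min_{\mathcal A(n_0)}E,\\
\mathcal A(n_0)=\Big\{n\colon\Omega\to\Sp\ \colon\ \int_\Omega|\nabla n|^2+\frac{|n-n_0|^2}{1+r^2}<\infty\Big\}.
\end{gather*}
We write $\mathcal M(n_0)$ for the set of minimizers, and $\mathcal V(n_0)\subset n_0^\perp$ for the set of their coefficients $v_0$.

\begin{thm}\label{t:torque}
For all $k$, $G$, $F_s$ and every $n_0\in\Sp$, the set $\mathcal V(n_0)$ is nonempty and compact, and
\begin{equation}\label{eq:torque}
\hat E(m_0)=\hat E(n_0)-8\pi\max_{v\in\mathcal V(n_0)}v\cdot(m_0-n_0)+o(|m_0-n_0|)\qquad\text{as }m_0\to n_0 .
\end{equation}
The remainder is at most $C|m_0-n_0|^2$ for all $n_0,m_0$, so $\hat E$ is semiconcave. In particular, the superdifferential of $\hat E$ at $n_0$ equals $-8\pi\operatorname{conv}\mathcal V(n_0)$. All minimizers have the same $v_0$ if and only if $\hat E$ is differentiable at $n_0$, and this holds outside a countable union of Lipschitz curves.
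\end{thm}

In the one-constant case, the upper bound in \eqref{eq:torque} is \cite[Theorem~1.4]{ABLV}, and we use the same rotated competitors. The lower bound follows the scheme of Danskin's theorem \cite{Dan}.

\begin{cor}\label{c:eq}
If $n_0$ is a local minimum point of $\hat E$, then every $n\in\mathcal M(n_0)$ satisfies $n=n_0+h_2+h_3+\OO(1/r^4)$. In the one-constant case, $u=h+\OO(1/r^6)$.
\end{cor}

It is asked in \cite{ABLV} whether $\hat E$ can fail to be differentiable, whether $v_0$ can be multivalued, and whether the graph of $\hat E$ can have a cone on the axis of an axisymmetric particle. All three occur, and Theorem~\ref{t:torque} gives the only restrictions. Here a function $\psi$ on $\Sp$ is called semiconcave if there is $C$ such that, for each $n_0$, some $p\in n_0^\perp$ with $|p|\le C$ satisfies $\psi(m)\le\psi(n_0)+p\cdot(m-n_0)+C|m-n_0|^2$ for all $m$.

\begin{thm}\label{t:examples}
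Let $k=(1,1,1)$, and consider the particles $G=B_R$ with weak anchoring $F_s(n)=\fint_{\partial G}f(n)$, where $f\colon\Sp\to[0,\infty)$ is continuous.
\begin{enumerate}
\item[(a)] If $f(m)=\beta(m\cdot e_3)^2$ with $\beta>4\pi R$, then $\hat E(m_0)=\hat E(e_3)-c|m_0-e_3|+o(|m_0-e_3|)$ for some $c>0$.
\item[(b)] Every nonnegative semiconcave function on $\Sp$ equals $\hat E$ for some $R$ and $f$.
\item[(c)] Every nonempty compact subset of $n_0^\perp$ equals $\mathcal V(n_0)$ for some $R$ and $f$.
\end{enumerate}
\end{thm}

\subsection{The higher multipoles}

Our last result decides the second postulate beyond the leading order. Strong anchoring to a set of boundary maps means that $F_s$ is $0$ on that set and $+\infty$ elsewhere.

\begin{thm}\label{t:higher}
Let $k=(1,1,1)$.
\begin{enumerate}
\item[(a)] Fix $G$. For all $g$ in a residual subset of $C^\infty(\partial G;\Sp)$, the problem with strong anchoring to $g$ has a unique minimizer for almost every $n_0$. In particular all its multipoles are then determined by $n_0$.
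\item[(b)] For each $m\ge2$ there is a spherically symmetric particle $(B_1,F_s)$ such that, for every $n_0$, infinitely many different $h_m$ occur as the first nonzero multipole of a minimizer.
\item[(c)] For $G=B_1$ with strong homeotropic anchoring, $n_{|\partial G}\in\{x,-x\}$, and for every $n_0$, some multipole of even order takes at least two values on $\mathcal M(n_0)$.
\end{enumerate}
\end{thm}

In a bounded domain, the density of boundary data with a unique minimizer is a theorem of Almgren \cite{AL}, and (a) relies on unique continuation as that result does. In (c) one expects the dipole itself to be nonzero \cite{LPCS}, but we do not prove this.

\subsection{Plan of the article}
Section~\ref{s:expansion} contains the proofs of Theorems~\ref{t:frank} and~\ref{t:conv}, and Section~\ref{s:log} that of Theorem~\ref{t:log}. Theorems~\ref{t:torque} and~\ref{t:examples} are proved in Section~\ref{s:torque}, and Theorem~\ref{t:higher} in Section~\ref{s:higher}. The linear estimates are collected in Appendix~\ref{a:linear}.

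\section{Far-field expansion}\label{s:expansion}

Once the limit $n_0$ is known to exist, we rotate so that $n_0=e_3$. We write $x=(x',z)$, and primes on differential operators refer to $x'\in\R^2$. Where $n_3>0$, the Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
Lu=N(u)=N_2(u)+N_3(u)+\cdots .
\end{equation}
Here $N$ is analytic for $|u|<1$, and each monomial of $N_p$ is a product of $p$ factors carrying two derivatives in total. Null Lagrangians do not contribute, so $L$ and $N$ are linear in $k$. We also write $W(n,\nabla n)=A(n)[\nabla n,\nabla n]$, with $A$ the polynomial given by \eqref{eq:W}.

The notation $f=\OO_\infty(r^{-\gamma})$ means $|\nabla^jf|\le C_jr^{-\gamma-j}$ for large $r$ and all $j\ge0$. A \emph{term of type $(m,j)$} is a function $w(\log r)^j$ with $w$ smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-m$. Parity always refers to $x\mapsto-x$. The elements of $\mathbf H_m$ have parity $(-1)^{m-1}$.

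Let $\mathcal S$ be the right inverse of $L$ given by Lemma~\ref{l:S}. For any sequence $h_m\in\mathbf H_m$ we define
\begin{equation}\label{eq:rec}
u_m=h_m+\mathcal Sf_m ,
\end{equation}
where $f_1=0$ and $f_m$ is the sum of the terms of types $(m+2,j)$, $j\ge0$, in $N(u_1+\dots+u_{m-1})$.

\begin{lem}\label{l:formal}
Each $u_m$ is a sum of terms of type $(m,j)$ with $m-2j\ge1$, and those with $m-2j=1$ are even.
\end{lem}

\begin{proof}
The claim holds for $h_m$, and we argue by induction. A monomial of $N_p$ contributes to $f_m$ terms of type $(m+2,j)$ with $m-2j\ge p\ge2$. If $m-2j=2$, there are two factors, both even, and no derivative falls on a logarithm. The term is then even and $m$ is even, so $\mathcal S$ does not raise the power of the logarithm. If $m-2j\ge3$, then $\mathcal S$ raises it by at most one, and the new top coefficient lies in $\mathbf H_m$. When $m-2(j+1)=1$ that coefficient is even, because $m$ is odd.
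\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frank}]
\textbf{Step 1: a first decay estimate.} We use small energy regularity, which holds for local minimizers \cite{HKL86} and for stationary harmonic maps \cite{Eva,Bet}. It states that if $\e^2=\rho^{-1}\int_{B_\rho(x)}|\nabla n|^2$ is small enough, then $n$ is smooth in $B_{\rho/2}(x)$ and $\rho^j|\nabla^jn(x)|\le C_j\e$ for $j\ge1$. (Once uniform $C^j$ bounds are known, the linear dependence on $\e$ follows by reading the equation as a linear homogeneous elliptic system.)

With $\rho=r/2$, finite energy gives $\nabla n=\OO_\infty(r^{-3/2})$. Integrating along rays and circles, we find that $n$ has a limit and that $u=\OO_\infty(r^{-1/2})$. Hence $N(u)=\OO_\infty(r^{-3})$, and Lemma~\ref{l:decay} yields $u=\OO_\infty(r^{-1+\sigma})$ for all $\sigma>0$.

\textbf{Step 2: iteration.} Suppose that $h_1,\dots,h_M$ have been found such that $U_M=u_1+\dots+u_M$ satisfies
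\[
u=U_M+\OO_\infty(r^{-M-1+\sigma})\qquad\text{for all }\sigma>0 .
\]
Step 1 is the case $M=0$. Since $N$ vanishes to second order,
\[
N(u)=f_1+\dots+f_{M+1}+\OO_\infty(r^{-M-4+\sigma})\qquad\text{for all }\sigma>0 .
\]
So $L(u-U_M-\mathcal Sf_{M+1})=\OO_\infty(r^{-M-4+\sigma})$. By Lemma~\ref{l:decay}, $u-U_M-\mathcal Sf_{M+1}$ is a sum of multipoles of orders at most $M+1$, up to $\OO_\infty(r^{-M-2+\sigma})$. Those of order at most $M$ vanish by the decay already known. This defines $h_{M+1}$ and completes the induction. Lemma~\ref{l:formal} then gives \eqref{eq:expansion}.

\textbf{Step 3: solutions with prescribed multipoles.} Given $h_1,\dots,h_M$, we have $LU_M-N(U_M)=\OO_\infty(r^{-M-3+\sigma})$. Let $\gamma=M+\frac12$ and $U=U_M(\lambda\,\cdot)$. In the weighted spaces of Appendix~\ref{a:linear}, as $\lambda\to\infty$,
\[
U\to0\ \text{ in }C^{2,1/2}_0,\qquad LU-N(U)\to0\ \text{ in }C^{0,1/2}_{\gamma+2}.
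\]
The map $\varphi\mapsto N(U+\varphi)-N(U)$ therefore has a small Lipschitz constant from a small ball of $C^{2,1/2}_\gamma$ into $C^{0,1/2}_{\gamma+2}$. By Lemma~\ref{l:decay} and the contraction principle, for large $\lambda$ the equation $L(U+\varphi)=N(U+\varphi)$ has a solution $\varphi\in C^{2,1/2}_\gamma$. Scaling back, we obtain a solution $u=U_M+\OO(r^{-\gamma})$ of \eqref{eq:EL} near infinity. It is smooth by Schauder theory, and its first multipoles are the prescribed ones.

\textbf{Step 4: these solutions are minimizers.} The corresponding map $n$ satisfies $|\nabla n|\le Cr^{-2}$ and $|\nabla^2n|\le Cr^{-3}$. Its unconstrained first variation is $\Lambda n$, with a Lagrange multiplier $|\Lambda|\le Cr^{-3}$. Let $n+\varphi$ be a competitor in $\{r>R\}$, so that $\nabla\varphi,\varphi/r\in L^2$ and $\varphi=0$ on $\partial B_R$. Since $n\cdot\varphi=-|\varphi|^2/2$, Taylor's formula for $A$ bounds the change in energy from below by
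\[
\int_{r>R}\kappa|\nabla\varphi|^2-C|\nabla n||\varphi||\nabla\varphi|-C|\nabla n|^2|\varphi|^2-\frac\Lambda2|\varphi|^2\ \ge\ \int_{r>R}\frac\kappa2|\nabla\varphi|^2-\frac CR\frac{|\varphi|^2}{r^2}.
\]
By Hardy's inequality this is nonnegative for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
\textbf{Step 1: the energy is finite.} In both cases $n$ is stationary. Let $e(R)=\int_{B_R\setminus B_2}|\nabla n|^2$. Testing stationarity with radial vector fields shows that $e-Re'+2R\int_{\partial B_R}|\partial_rn|^2$ is a.e.\ equal to a constant $c$. Hence
\begin{equation}\label{eq:mono}
\frac d{dR}\,\frac{e(R)-c}R=\frac2R\int_{\partial B_R}|\partial_rn|^2\ge0 ,
\end{equation}
and $(e(R)-c)/R$ increases to $\Theta$. If $\Theta=0$, then $e\le c$ and the energy is finite.

Suppose that $n$ is locally minimizing and $\Theta<8\pi$. By compactness of minimizers \cite{Luc}, a sequence $n(R_i\,\cdot)$ with $R_i\to\infty$ converges strongly in $H^1_{loc}(\R^3\setminus\{0\})$ to a local minimizer. By \eqref{eq:mono} the limit is $0$-homogeneous, so it is smooth, its singularities being isolated \cite{SU82}. Its restriction to $\Sp$ is a harmonic map of energy $\Theta$. Harmonic maps $\Sp\to\Sp$ have energy $8\pi|\deg|$, see e.g.\ \cite{BCL}. Thus $\Theta=0$.

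\textbf{Step 2: analyticity.} Steps 1 and 2 of the previous proof now apply, and give $u=\OO_\infty(1/r)$. We have $-\Delta u=|\nabla n|^2u$. Set $w(y)=|y|^{-1}u(y/|y|^2)$ and $q=|y|^2|w|^2$. With $x=y/|y|^2$ we have $\Delta_yw=|y|^{-5}\Delta_xu$ and $|\nabla_xn|^2=|y|^4|\nabla_yn|^2$, so that
\begin{equation}\label{eq:kelvin}
-\Delta w=Vw,\qquad V=|w|^2+2w\cdot(y\cdot\nabla)w+|y|^2|\nabla w|^2+\frac{|\nabla q|^2}{4(1-q)} .
\end{equation}
No odd power of $|y|$ remains, and $V$ is an analytic function of $(y,w,\nabla w)$.

Since $w$ and $|y|\nabla w$ are bounded, so is $Vw$, and the singularity at $0$ is removable. Then $w\in W^{2,p}$ for all $p<\infty$, $w$ is smooth by Schauder theory, and $w$ is analytic as a solution of an analytic elliptic system \cite{Mor}. Write $w=\sum w_\ell$, with $w_\ell$ a homogeneous polynomial of degree $\ell$. Then $u_m=r^{1-2m}w_{m-1}(x)$, which proves (a).

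\textbf{Step 3: the multipoles determine the germ.} Let $H_\ell$ be the harmonic polynomial with $w_\ell-H_\ell$ divisible by $|y|^2$, so that $h_m=r^{1-2m}H_{m-1}(x)$. Define a right inverse $J$ of $\Delta$ on homogeneous polynomials of degree $\ell$ by
\[
J(|y|^{2j}Y)=\frac{|y|^{2j+2}\,Y}{(2j+2)(2\ell-2j+3)},\qquad Y\text{ harmonic of degree }\ell-2j .
\]
With $H=\sum H_\ell$, equation \eqref{eq:kelvin} is equivalent to the identity of power series
\begin{equation}\label{eq:fixed}
w=H-J(Vw).
\end{equation}
Each derivative in $V$ is compensated by a factor $y$, so the part of degree $\ell$ of $Vw$ is a polynomial in $w_0,\dots,w_\ell$. Hence $w_\ell-H_\ell$ is a polynomial in $H_0,\dots,H_{\ell-2}$, and $H$ determines $w$. Moreover $H$ converges near $0$, because $\|H_\ell\|_{L^2(\Sp)}\le\|w_\ell\|_{L^2(\Sp)}$.

\textbf{Step 4: every harmonic germ occurs.} For a homogeneous polynomial $P$ of degree $\ell$, let $|P|_*=c\|(1-\Delta_{\Sp})P\|_{L^2(\Sp)}$. As $H^2(\Sp)$ is an algebra, we may fix $c$ so that this norm is submultiplicative and controls the supremum on $\Sp$. On $\Sp$, $P$ is a sum of spherical harmonics of degrees at most $\ell$. Therefore
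\[
|\partial_iP|_*\le C\ell\,|P|_*,\qquad |JP|_*\le\frac{|P|_*}{2(\ell+3)} .
\]
For $j=0,1$, let $X_j$ be the space of power series with $\|w\|_j=\sum(\ell+1)^j|w_\ell|_*<\infty$. Then $X_0$ is a Banach algebra, and $\partial_i\colon X_1\to X_0$ and $J\colon X_0\to X_1$ are bounded. On the ball of small radius $\e$ in $X_1$, the map $w\mapsto J(Vw)$ is thus Lipschitz with constant $C\e^2$. So \eqref{eq:fixed} has a solution in $X_1$ when $\|H\|_1$ is small. This series converges in $C^1(\overline B_1)$ and solves \eqref{eq:kelvin}.

The scaling $w\mapsto\lambda w(\lambda\,\cdot)$ preserves \eqref{eq:kelvin}, and as $\lambda\to0$ it makes $\|H\|_1$ small for any $H$ harmonic near $0$. Undoing the Kelvin transform gives a smooth harmonic map of finite energy with the prescribed multipoles. This proves (b).

\textbf{Step 5.} If $h_m$ is the first nonzero multipole, then $u=h_m+\OO_\infty(r^{-m-1})$ by \eqref{eq:fixed}. So the series for $-\Delta u$ starts with $|\nabla h_m|^2h_m\not\equiv0$, of degree $-3m-2$. By \eqref{eq:fixed} again, $u_j=h_j$ for $j<3m$, while $\Delta u_{3m}\not\equiv0$. This proves (c).
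\end{proof}

\section{Logarithmic terms}\label{s:log}

In this section we prove Theorem~\ref{t:log}. We write $\zeta=x_1+ix_2$, $\rho=|x'|$, $\mu=z/r$ and $\langle F\rangle=\int_{\Sp}F$. If $F$ is homogeneous of degree $-2$, then $\langle\partial_iF\rangle=0$, by the divergence theorem in an annulus. We may therefore integrate by parts in $\langle\cdot\rangle$ when the integrand has degree $-3$. In particular, if $Q$ is a homogeneous polynomial of degree $m-1$ with $LQ=0$, then
\begin{equation}\label{eq:obstruction}
\langle Q\cdot Lw\rangle=0\qquad\text{for all }w\text{ homogeneous of degree }-m .
\end{equation}
The recursion \eqref{eq:rec} is polynomial, so it makes sense for complex multipoles. Dot products are then extended bilinearly.

\begin{proof}[Proof of Theorem~\ref{t:log}(b)]
\textbf{Step 1.} We have $u_2=h_2+\mathcal SN_2(h_1)$, where the second term is even and has no logarithm. The contribution of $h_2$ to $f_3$ is odd, and so creates no logarithm. Thus $u_{31}$ is a homogeneous cubic polynomial in $v_0$. It is equivariant under rotations about $n_0$, so it vanishes either for all $v_0$ or for no real $v_0\neq0$. Let $Z$ be the set of those $k$ for which it vanishes identically.

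The coefficient $u_{31}$ is real analytic in $k$. Indeed $\Phi$ is, by \eqref{eq:Phi}. The operator $L$ is linear in $k$, and it is an isomorphism from even $C^{2,1/2}_{loc}$ functions homogeneous of degree $-2$ onto even $C^{0,1/2}_{loc}$ functions homogeneous of degree $-4$: it is onto by Lemma~\ref{l:S}, and its kernel would lie in $\mathbf H_2$, whose elements are odd. So $\mathcal SN_2(h_1)$ is analytic in $k$, and then so is $u_{31}$, by \eqref{eq:top}. Hence $Z$ is closed, and it has measure zero as soon as its complement is nonempty.

\textbf{Step 2.} By homogeneity it remains to treat $k=(1,1,1+c)$ with $c\ne0$. Up to a null Lagrangian, $W=|\nabla n|^2+c|B|^2$ with $B=(n\cdot\nabla)n$. The equation says that $\Delta n+c\,\partial_j(n_jB)-c\,(\nabla n)^TB$ is parallel to $n$. Moreover $L=-\Delta-c\,\partial_z^2$ is scalar, and $\Phi=\psi_1\,\mathrm{Id}$ with $\psi_1>0$.

Take $v_0=e:=(1,i)$ and $h_2=0$, and let $\partial=\partial_1+i\partial_2$. Since $e\cdot e=0$, a field $u=\psi e$ gives $n=(u,1)$, $B=(n\cdot\nabla\psi)\,e$ and $(\nabla n)^TB=0$. Consequently
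\[
N(\psi e)=c\Big(\partial_z\partial(\psi^2)+\frac13\partial^2(\psi^3)\Big)e .
\]
So $u_2=\psi_2e$ and $f_3=c\big(2\partial_z\partial(\psi_1\psi_2)+\frac13\partial^2(\psi_1^3)\big)e$. The polynomial $Q=\bar\zeta^2\bar e$ solves $LQ=0$, does not depend on $z$, and satisfies $\partial^2Q=8\bar e$. Hence
\[
\langle Q\cdot f_3\rangle=\frac{16c}3\langle\psi_1^3\rangle\ne0 .
\]
By \eqref{eq:obstruction}, $u_3$ is not homogeneous, and $k\notin Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}(a)]
If the constants are equal, Theorem~\ref{t:conv} shows that there are no logarithms. Assume conversely that no minimizer has any. We normalize $k_3=1$ and set $a=k_1-1$, $b=k_2-1$.

\textbf{Step 1: a cubic compatibility condition.} For $j\ge1$ the coefficients $u_{mj}$ are polynomials in the multipoles. They vanish identically, by the converse part of Theorem~\ref{t:frank}. Apply \eqref{eq:rec} to $\e h$, where $h$ is a finite sum of complex multipoles, and order the result by powers of $\e$. We obtain a solution
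\[
\e h+\e^2u^{(2)}+\e^3u^{(3)}
\]
of \eqref{eq:EL} modulo $\e^4$, in which $u^{(2)}$ and $u^{(3)}$ are finite sums of homogeneous functions. The part of $u^{(2)}$ of degree $-m$ has parity $(-1)^m$. It is the only homogeneous solution of its equation with this parity, since $\mathbf H_m$ has the opposite one. The source term for $u^{(3)}$ must be compatible with \eqref{eq:obstruction}.

Let $s=\frac12u\cdot u$, $D=\dv'u$ and $T=n\cdot\curl n$. Up to a null Lagrangian, $W=|\nabla n|^2+a(\dv n)^2+bT^2$. Modulo terms of order five in $u$, this equals
\begin{equation}\label{eq:W4}
|\nabla u|^2+aD^2-2aD\,\partial_zs+|\nabla's|^2+k_1(\partial_zs)^2+bT^2 .
\end{equation}

\textbf{Step 2: $k_1=1$.} Fields of the form $u=x'f(\rho,z)$ have $T\equiv0$, so $b$ drops out of the equation. We dilate the variable $x'$ by the factor $k_1^{-1/2}$, which preserves homogeneity and parity, and we keep the same notation in the new variables. Through cubic order, the equation derived from \eqref{eq:W4} becomes
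\begin{equation}\label{eq:axi}
\Delta_5f=\alpha\big(\rho^{-1}\partial_\rho\partial_zs+f\,\partial_zD\big)-\big(k_1^{-1}\Delta's+k_1\partial_z^2s\big)f ,
\end{equation}
where $\alpha=a/\sqrt{k_1}$, $\Delta_5=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$, $s=\rho^2f^2/2$ and $D=2f+\rho\partial_\rho f$. We compute with $\rho^2=r^2(1-\mu^2)$ and the rules
\begin{align*}
\partial_z(r^{-d}\mu^i)&=r^{-d-1}\big(i\mu^{i-1}-(d+i)\mu^{i+1}\big),\qquad
\rho^{-1}\partial_\rho(r^{-d}\mu^i)=-(d+i)r^{-d-2}\mu^i,\\
\Delta_5(r^{-d}\mu^i)&=r^{-d-2}\big((d+i)(d-3-i)\mu^i+i(i-1)\mu^{i-2}\big).
\end{align*}

Take $h=x'\phi_1$ with $\phi_1=r^{-3}$ or $\phi_1=r^{-4}\mu$. Both solve $\Delta_5\phi_1=0$. Write
\[
u^{(2)}=\alpha\,x'\phi_2,\qquad D_j=2\phi_j+\rho\partial_\rho\phi_j,\qquad s_2=\tfrac12\rho^2\phi_1^2,\qquad s_3=\rho^2\phi_1\phi_2 .
\]
The second-order equation is $\Delta_5\phi_2=\rho^{-1}\partial_\rho\partial_zs_2+\phi_1\partial_zD_1$. Its solution with the required parity is as follows.
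\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\phi_1&r^{-3}&r^{-4}\mu\\\hline
\partial_zD_1&r^{-4}(-15\mu^3+9\mu)&r^{-5}(-35\mu^4+30\mu^2-3)\\
\rho^{-1}\partial_\rho\partial_zs_2&r^{-7}(-24\mu^3+18\mu)&r^{-9}(-60\mu^5+60\mu^3-8\mu)\\
\phi_2&r^{-5}(c\mu^3+c'\mu)&r^{-7}(c\mu^5+c'\mu^3+\frac54\mu)\\
(c,c')&(\frac{39}8,-\frac38)&(\frac{95}{12},-\frac{41}6)
\end{array}
\]
The cubic part of the right-hand side of \eqref{eq:axi} is
\[
F=\alpha^2\big(\rho^{-1}\partial_\rho\partial_zs_3+\phi_2\partial_zD_1+\phi_1\partial_zD_2\big)-\big(k_1^{-1}\Delta's_2+k_1\partial_z^2s_2\big)\phi_1 .
\]
It has the form $r^{-\ell-5}(F_0\mu^{\ell+2}+F_1\mu^\ell+\text{lower powers})$, with $\ell=4$ and $\ell=7$ respectively. The coefficients of $(\mu^{\ell+2},\mu^\ell)$ in the individual terms are these.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\ell=4&\ell=7\\\hline
\rho^{-1}\partial_\rho\partial_zs_3&(-143c,\ 154c-99c')&(-323c,\ 391c-255c')\\
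\phi_2\,\partial_zD_1&(-15c,\ 9c-15c')&(-35c,\ 30c-35c')\\
\phi_1\,\partial_zD_2&(-80c,\ 88c-48c')&(-168c,\ 204c-120c')\\
\phi_1\Delta's_2\ \text{ and }\ {-\phi_1\partial_z^2s_2}&(0,\ 24)&(0,\ 60)
\end{array}
\]

We apply \eqref{eq:obstruction} with $Q=x'r^\ell C_\ell^{3/2}(\mu)$, where $C_\ell^{3/2}$ is the Gegenbauer polynomial. It gives $\int_{-1}^1(1-\mu^2)\,C_\ell^{3/2}F\,d\mu=0$ on $r=1$. This linear form vanishes on $\mu^i$ for $i<\ell$ and not on $\mu^\ell$. It also vanishes on
\[
\Delta_5(r^{-\ell-3}\mu^{\ell+2})|_{r=1}=-2(2\ell+5)\mu^{\ell+2}+(\ell+1)(\ell+2)\mu^\ell .
\]
So the condition is $F_1+\frac{(\ell+1)(\ell+2)}{2(2\ell+5)}F_0=0$. Since
\[
251c-162c'-\tfrac{15}{13}\cdot238c=-\tfrac{435}8\quad(\ell=4),\qquad
625c-410c'-\tfrac{36}{19}\cdot526c=-\tfrac{1685}{12}\quad(\ell=7),
\]
we obtain the two equations
\[
\tfrac{435}8\,\alpha^2=24\,(k_1-k_1^{-1}),\qquad\tfrac{1685}{12}\,\alpha^2=60\,(k_1-k_1^{-1}).
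\]
They are linearly independent, so $\alpha=0$ and $k_1=1$.

\textbf{Step 3: a condition on $k_2$.} Now $a=0$. Suppose that $b\ne0$, and fix an integer $j\ge2$ with $(j+1)k_2\ge1$. With $u\wedge v=u_1v_2-u_2v_1$ we have
\[
T=\curl'u-\tfrac12\beta(u,u)+\text{higher-order terms},\qquad\beta(u,v)=u\wedge\partial_zv+v\wedge\partial_zu .
\]
Let $d=j+6$, let $g=C_6^{j+1/2}$ be the Gegenbauer polynomial, and set
\[
h'=\nabla'(r^{-1}),\qquad h''=\nabla'(\zeta^jr^{-2j-1}),\qquad P=\bar\zeta^jr^6g(\mu),\qquad Q=\nabla'P .
\]
The polynomial $P$ is harmonic of degree $d$. The fields $h'$, $h''$ and $Q$ are harmonic and annihilated by $\curl'$, hence by $L$. We take $h=h'+h''$. If $\partial_\varphi$ denotes the azimuthal derivative, any function $F$ satisfies
\begin{equation}\label{eq:beta}
\beta(h',\nabla'F)=-\partial_\varphi\big(r^{-3}\partial_zF+3zr^{-5}F\big).
\end{equation}
In particular $\beta(h',h')=0$ and $\beta(h',h'')=2ij(j-1)\,z\zeta^jr^{-2j-6}$.

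Since $\curl'h=0$, we have $T=\e^2T^{(2)}+\OO(\e^3)$ with $T^{(2)}=\curl'u^{(2)}-\frac12\beta(h,h)$. The second-order equation is $\Delta u^{(2)}+b\,(-\partial_2,\partial_1)T^{(2)}=0$. The part of $u^{(2)}$ quadratic in $h'$ is therefore zero. Let $T_*$ be the part of $T^{(2)}$ bilinear in $(h',h'')$. It has degree $-\gamma$ and parity $(-1)^\gamma$, where $\gamma=d-1$. Taking the curl of the second-order equation gives
\begin{equation}\label{eq:Tstar}
(\Delta+b\Delta')T_*=-\Delta\,\beta(h',h'').
\end{equation}

Now pair the part of degree $-d-2$ of the third-order equation with $Q$. The terms without $b$ come from $\Delta u^{(3)}+\frac12\Delta(h\cdot h)\,h$. The first contributes nothing because $\Delta Q=0$. The second contributes nothing because it contains only spherical harmonics of degree at most $d-3$, whereas $Q$ has degree $d-1$. After integration by parts, the remaining term is $b$ times the product of $T$ with its derivative in the direction $Q$. That derivative is $-\e\beta(h,Q)+\OO(\e^2)$. We conclude that $\langle T_*\,\beta(h',Q)\rangle=0$, which by \eqref{eq:beta} means
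\begin{equation}\label{eq:cond}
\langle T_*\,(\partial_zP+3\mu P)\rangle=0 .
\end{equation}

\textbf{Step 4: this condition fails.} A smooth function on $\R^3\setminus\{0\}$ of integer degree $-\gamma$ and parity $(-1)^\gamma$ has a unique extension to a homogeneous distribution of the same parity \cite[\S3.2]{Hor}. By this uniqueness, \eqref{eq:Tstar} holds in all of $\R^3$. On such distributions, the Fourier transform multiplies the spherical harmonics of degree $\ell\equiv\gamma\pmod2$ by
\[
\lambda_\ell=(-i)^\ell\,2^{3-\gamma}\pi^{3/2}\,\frac{\Gamma(\frac{\ell+3-\gamma}2)}{\Gamma(\frac{\ell+\gamma}2)}\ne0 .
\]
This is \cite[Chapter~IV, \S4]{SW}, continued analytically in $\gamma$. Since $z\zeta^j$ is harmonic, \eqref{eq:Tstar} shows that on the unit sphere $\widehat T_*$ is a nonzero multiple of $\mu\zeta^j/y$, where
\[
t=1-\mu^2,\qquad y=1+bt>0 .
\]

The polynomials $\partial_zP$ and $P_+=zP-r^2\partial_zP/(2d+1)$ are harmonic, of degrees $d-1$ and $d+1$. On $\Sp$ we have $\partial_zP+3\mu P=3P_++\frac{2d+4}{2d+1}\partial_zP$. Using $\lambda_{d+1}/\lambda_{d-1}=-3/(2d-2)$, we find
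\[
\lambda_{d-1}\langle T_*(\partial_zP+3\mu P)\rangle=2\big\langle\widehat T_*\big(\partial_zP-(d-1)\mu P\big)\big\rangle
=2\big\langle\widehat T_*\,\bar\zeta^j\big(tg'-(j-1)\mu g\big)\big\rangle .
\]
So \eqref{eq:cond} says that the following integral vanishes:
\[
I=\int_{-1}^1\frac{\mu\,t^j}y\big(tg'-(j-1)\mu g\big)\,d\mu=-\int_{-1}^1t^jg\,\Psi\,d\mu .
\]
Here we have integrated by parts, and
\[
\Psi=\frac{t-(j+3)\mu^2}y+\frac{2b\mu^2t}{y^2}=\text{const}-\frac1b\Big(\frac{(j+1)k_2-1}y+\frac{2k_2}{y^2}\Big).
\]
By the choice of $j$,
\[
\frac{d^3\Psi}{dt^3}=b^2\Big(\frac{6((j+1)k_2-1)}{y^4}+\frac{48k_2}{y^5}\Big)>0\qquad\text{on }[0,1].
\]
As a function of $t$, $g$ is a cubic polynomial with three simple zeros in $(0,1)$, and it is orthogonal to all quadratics for the measure $t^jd\mu$. Subtract from $\Psi$ the quadratic which interpolates it at those zeros. This leaves $I$ unchanged, and the remainder is $g$ times a function of strict constant sign. Hence $I\ne0$. This contradiction shows that $b=0$.
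\end{proof}

\section{The leading-order term}\label{s:torque}

The infimum $\hat E(n_0)$ is finite, because a boundary map has an $\Sp$-valued $H^1_{loc}$ extension equal to $n_0$ outside a ball \cite[Lemma~A.1]{HKL88}. The next lemma shows in particular that it is attained.

\begin{lem}\label{l:compact}
Let $n_i\in\mathcal A(n_0)$ with $E(n_i)\to\hat E(n_0)$. Along a subsequence, $n_i\to n$ a.e.\ and $\nabla n_i\to\nabla n$ in $L^2(\Omega)$, for some $n\in\mathcal M(n_0)$.
\end{lem}

\begin{proof}
By coercivity and Hardy's inequality, a subsequence converges to some $n\in\mathcal A(n_0)$, a.e.\ and with gradients converging weakly. Both terms of $E$ are lower semicontinuous. So $n$ is a minimizer, and each term converges separately. Since $A(n_i)\nabla n\to A(n)\nabla n$ in $L^2$, expanding the square gives
\[
\kappa\int_\Omega|\nabla n_i-\nabla n|^2\le\int_\Omega A(n_i)[\nabla n_i-\nabla n,\nabla n_i-\nabla n]\to0 .\qedhere
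\]
\end{proof}

Let $\omega$ be a smooth field of antisymmetric matrices which is constant outside a ball, and set
\[
\tau_\omega(n)=\int_\Omega A'(n)(\omega n)[\nabla n,\nabla n]+2A(n)[\nabla n,\nabla(\omega n)] .
\]
This is linear in $\omega$, and continuous in $n$ for the convergence of Lemma~\ref{l:compact}. If the ball is fixed and $\|\omega\|_{C^1}$ is bounded, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Big|\int_\Omega W\big(e^\omega n,\nabla(e^\omega n)\big)-\int_\Omega W(n,\nabla n)-\tau_\omega(n)\Big|\le C\|\omega\|_{C^1}^2\Big(1+\int_\Omega|\nabla n|^2\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:torque}]
Take a smooth cut-off $\chi$ which vanishes on a ball centered at $0$ containing $\overline G$, and equals $1$ near infinity. For $\xi\in n_0^\perp$ with $|\xi|\le\pi$, let $\omega_\xi=\xi\otimes n_0-n_0\otimes\xi$. Multiplication by $e^{\chi\omega_\xi}$ is a bijection from $\mathcal A(n_0)$ onto $\mathcal A(\exp_{n_0}\xi)$, and it preserves traces.

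\textbf{Step 1: if $n\in\mathcal M(n_0)$, then $\tau_{\chi\omega_\xi}(n)=-8\pi v_0\cdot\xi$.} By minimality, $\tau_\omega(n)=0$ when $\omega$ has compact support in $\Omega$. So we may replace $\chi$ by $\chi(\cdot/R)$ and let $R\to\infty$. The terms quadratic in $\nabla n$ tend to zero. By Theorem~\ref{t:frank}, $R^2\nabla n(R\,\cdot)\to\nabla(\Phi v_0)$ locally uniformly away from $0$. The remaining term therefore tends to
\[
2\int_{\R^3}A(n_0)\big[\nabla(\Phi v_0),\nabla\big((\chi-1)\xi\big)\big]=-8\pi v_0\cdot\xi .
\]
In particular $v_0$ depends continuously on $n\in\mathcal M(n_0)$, and $\mathcal V(n_0)$ is compact by Lemma~\ref{l:compact}.

\textbf{Step 2: upper bound.} By \eqref{eq:taylor} applied to one fixed minimizer, $\hat E$ is bounded on $\Sp$. Then so are the vectors $v_0$, by Step 1. Applying \eqref{eq:taylor} to an arbitrary $n\in\mathcal M(n_0)$ gives
\begin{equation}\label{eq:upper}
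\hat E(\exp_{n_0}\xi)\le\hat E(n_0)-8\pi v\cdot\xi+C|\xi|^2\qquad\text{for all }v\in\mathcal V(n_0),
\end{equation}
with $C$ independent of $n_0$.

\textbf{Step 3: lower bound.} Let $\xi_i\to0$, and write a minimizer for $\exp_{n_0}\xi_i$ as $e^{\chi\omega_{\xi_i}}n_i$ with $n_i\in\mathcal A(n_0)$. By \eqref{eq:taylor} and \eqref{eq:upper}, $E(n_i)\to\hat E(n_0)$. So a subsequence converges, as in Lemma~\ref{l:compact}, to a minimizer $n$ with some coefficient $v_0$. Along it,
\[
\hat E(\exp_{n_0}\xi_i)=E(n_i)+\tau_{\chi\omega_{\xi_i}}(n_i)+\OO(|\xi_i|^2)\ge\hat E(n_0)-8\pi v_0\cdot\xi_i+o(|\xi_i|).
\]
Since $\exp_{n_0}\xi-n_0=\xi+\OO(|\xi|^2)$, Steps 2 and 3 prove \eqref{eq:torque} and the bound on its remainder.

A vector $p$ is a supergradient exactly when $p\cdot\xi\ge\min_{v\in\mathcal V(n_0)}(-8\pi v\cdot\xi)$ for all $\xi\in n_0^\perp$, that is, when $p\in-8\pi\operatorname{conv}\mathcal V(n_0)$. This minimum is linear in $\xi$ if and only if $\mathcal V(n_0)$ is a singleton. Finally, the set where a semiconcave function of two variables is not differentiable is covered by countably many Lipschitz curves \cite[\S4.1]{CS}.
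\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eq}]
At a local minimum, \eqref{eq:torque} forces $\mathcal V(n_0)=\{0\}$. Then $u_1=0$, $u_2=h_2$ and $u_3=h_3$. The source $f_4=N_2(h_2)$ is even, so $u_4$ has no logarithm. The last assertion follows from Theorem~\ref{t:conv}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
Let $\dist$ denote the geodesic distance on $\Sp$. On almost every ray, a map $n\in\mathcal A(n_0)$ joins its boundary value $m$ to $n_0$. By Cauchy--Schwarz,
\[
\int_R^\infty|\partial_rn|^2r^2\,dr\ge R\dist(m,n_0)^2 .
\]
Averaging over the rays and examining the case of equality, we obtain
\begin{equation}\label{eq:infconv}
\hat E(n_0)=\min_{m\in\Sp}\big(f(m)+4\pi R\dist(m,n_0)^2\big).
\end{equation}
The minimizers are exactly the maps $\exp_{n_0}(R\xi/r)$, where $\xi$ minimizes $f(\exp_{n_0}\xi)+4\pi R|\xi|^2$ over $|\xi|\le\pi$. Their coefficient is $v_0=R\xi$.

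(a) For $n_0=e_3$ we minimize $\beta\cos^2|\xi|+4\pi R|\xi|^2$, and $\xi=0$ is not optimal. So $\mathcal V(e_3)$ is invariant under rotations and does not contain $0$. The claim follows from \eqref{eq:torque}.

(b) Given $\psi$, set $f(m)=\max_{m'}\big(\psi(m')-4\pi R\dist(m,m')^2\big)$. This function is continuous, $f\ge\psi\ge0$, and $\hat E\ge\psi$ by \eqref{eq:infconv}. Fix $n_0$, let $p$ be as in the definition of semiconcavity, and put
\[
\xi=-\frac p{8\pi R},\qquad\theta=|\xi|,\qquad m=\exp_{n_0}\xi .
\]
For large $R$, $\theta$ is small, uniformly in $n_0$. Convexity of $\arccos^2$ on $[-1,1]$ gives, for all $m'\in\Sp$,
\[
\dist(m,m')^2-\theta^2\ge-\frac{2\theta}{\sin\theta}\,m\cdot(m'-n_0)=-2\xi\cdot(m'-n_0)+\theta\cot\theta\,|m'-n_0|^2 .
\]
For large $R$, the right-hand side multiplied by $4\pi R$ is at least $\psi(m')-\psi(n_0)$. So the maximum defining $f(m)$ is attained at $m'=n_0$, and $\hat E(n_0)\le\psi(n_0)$.

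(c) Given a compact set $\Sigma$, choose $R$ with $|v|<\pi R$ on $\Sigma$, and take
\[
f(m)=4\pi R\big(\pi^2-\dist(m,n_0)^2\big)+\dist\big(m,\exp_{n_0}(\Sigma/R)\big).
\]
The optimal $\xi$ are exactly the elements of $\Sigma/R$.
\end{proof}

\section{The higher multipoles}\label{s:higher}

\begin{proof}[Proof of Theorem~\ref{t:higher}]
With smooth Dirichlet data, minimizers are smooth near $\partial G$, and analytic in $\Omega$ outside a discrete set \cite{SU82,SU83,Mor}.

(a) We write $\hat E(g,n_0)$ and $\mathcal M(g,n_0)$ to display the boundary datum. Choose compactly supported fields $\omega_j$, $j\ge1$, whose restrictions to $\partial G$ are dense among continuous fields of antisymmetric matrices.

\textbf{Step 1: the numbers $\tau_{\omega_j}(n)$ determine $n\in\mathcal M(g,n_0)$.} Let $\nu$ be the outer normal of $\Omega$. The equation gives $\tau_{\omega_j}(n)=2\int_{\partial G}\partial_\nu n\cdot\omega_jg$, and $\partial_\nu n\perp g$. So these numbers determine $\partial_\nu n$. The difference $\varphi$ of two minimizers with the same Cauchy data, extended by zero into $G$, is $C^{1,1}$ near $\partial G$ and satisfies $|\Delta\varphi|\le C(|\varphi|+|\nabla\varphi|)$ there. It vanishes near $\partial G$ by unique continuation \cite{Aro}, and then everywhere by analyticity.

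\textbf{Step 2: a closed exceptional set.} For $\delta>0$, let $\mathcal N_{j,\delta}$ be the set of pairs $(g,n_0)$ such that $\tau_{\omega_j}$ has oscillation at least $\delta$ on $\mathcal M(g,n_0)$. Suppose that $(g_i,n_{0,i})\to(g,n_0)$. There are antisymmetric fields $\eta_i\to0$ in $C^1$, constant outside a fixed ball, with $e^{\eta_i}g=g_i$ on $\partial G$ and $e^{\eta_i}n_0=n_{0,i}$ at infinity. If $n_i\in\mathcal M(g_i,n_{0,i})$, then \eqref{eq:taylor} shows that $e^{-\eta_i}n_i$ is a minimizing sequence for $(g,n_0)$. By Lemma~\ref{l:compact}, a subsequence of $n_i$ converges to an element of $\mathcal M(g,n_0)$, and $\tau_{\omega_j}$ passes to the limit.

Thus $\mathcal N_{j,\delta}$ is closed. By Fatou's lemma, the area of its slice over $g$ is upper semicontinuous in $g$. The set $\mathcal U_{j,\delta}$ of data $g$ for which this area is less than $\delta$ is therefore open.

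\textbf{Step 3: $\mathcal U_{j,\delta}$ is dense.} Fix $g$ and set $g_t=e^{t\omega_j}g$. For fixed $n_0$, \eqref{eq:taylor} shows that $t\mapsto\hat E(g_t,n_0)$ is locally Lipschitz, and that $\tau_{\omega_j}(n)$ is a supergradient for every $n\in\mathcal M(g_t,n_0)$. So $(g_t,n_0)\notin\mathcal N_{j,\delta}$ at each point of differentiability, hence for almost every $t$. By Fubini's theorem, the slice over $g_t$ has area zero for almost every $t$. This proves density.

If $g$ lies in the residual set $\bigcap_{i,j}\mathcal U_{j,1/i}$, then for almost every $n_0$ each $\tau_{\omega_j}$ is constant on $\mathcal M(g,n_0)$. Step 1 then gives uniqueness.

(b) Let $Y$ be a real spherical harmonic of degree $m-1\ge1$ with $0<\max|Y|<\pi/2$, and let $c(\theta)=\sin\theta\,e_1+\cos\theta\,e_3$. We take strong anchoring to the compact set
\[
\big\{x\mapsto R\,c(Y(Sx))\colon R,S\in O(3)\big\}.
\]
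This $F_s$ is weakly lower semicontinuous and spherically symmetric.

If $n$ has trace $R\,c(Y\circ S)$, then $\phi=\arcsin(n\cdot Re_1)$ has trace $Y\circ S$ and satisfies $|\nabla\phi|\le|\nabla n|$. Projecting $\phi$ onto the spherical harmonics of degree $m-1$, we see that $E(n)\ge\int_\Omega|\nabla\phi_S|^2$, where $\phi_S=r^{-m}Y(Sx/r)$. This bound does not depend on $R$ or $S$, and it is attained by $R\,c(\phi_S)$. So $R\,c(\phi_S)\in\mathcal M(n_0)$ whenever $Re_3=n_0$. Its first nonzero multipole is $\phi_S\,Re_1$, and $Re_1$ is an arbitrary unit vector of $n_0^\perp$.

(c) If $n\in\mathcal M(n_0)$, then $\tilde n(x)=n(-x)$ is also in $\mathcal M(n_0)$, with multipoles $(-1)^{m-1}h_m$. Suppose that $h_m=0$ for all even $m$. Then $n=\tilde n$ near infinity by Theorem~\ref{t:conv}(b), and hence everywhere by analyticity. This is impossible, since their traces are opposite.
\end{proof}

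\appendix

\section{Estimates for the linearized system}\label{a:linear}

The results of this appendix are standard, and we prove them in the form used above. For $n_0=e_3$, the symbol of $L$ is the positive definite matrix
\[
\hat L(\xi)=k_1\,\xi'\otimes\xi'+k_2\,\xi'^\perp\otimes\xi'^\perp+k_3\,\xi_3^2\,\mathrm{Id}.
\]
Fourier inversion gives the classical formula
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac1{2\pi r}\int_{\Sp\cap x^\perp}\hat L(\xi)^{-1}\,d\mathcal H^1(\xi).
\end{equation}
So $\Phi$ is even, homogeneous of degree $-1$, and analytic in $(k,x)$ for $x\ne0$. For $M\ge0$ let
\[
K_M(x,y)=\Phi(x-y)-\sum_{|\alpha|<M}\frac{(-y)^\alpha}{\alpha!}\,\partial^\alpha\Phi(x).
\]
By Taylor's formula and homogeneity,
\begin{equation}\label{eq:K}
|K_M(x,y)|\le C\begin{cases}|y|^M|x|^{-M-1}&\text{if }|y|\le|x|/2,\\ |x-y|^{-1}+|y|^{M-1}|x|^{-M}&\text{if }|y|\ge|x|/2.\end{cases}
\end{equation}
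We denote by $C^{j,1/2}_\gamma$ the space of functions on $\{r\ge1\}$ with finite norm $\sup_{R\ge1}R^\gamma\|w(R\,\cdot)\|_{C^{j,1/2}(\overline B_2\setminus B_1)}$.

\begin{lem}\label{l:decay}
Let $\gamma>0$ be a non-integer. Then $L\colon C^{2,1/2}_\gamma\to C^{0,1/2}_{\gamma+2}$ has a bounded right inverse. Moreover, if $u\to0$ at infinity and $Lu=\OO_\infty(r^{-\gamma-2})$, then
\[
u=\sum_{1\le m<\gamma}h_m+\OO_\infty(r^{-\gamma})\qquad\text{with }h_m\in\mathbf H_m .
\]
In particular, every solution of $Lh=0$ in $\R^3\setminus\{0\}$ which is homogeneous of degree $-m\le-1$ belongs to $\mathbf H_m$.
\end{lem}

\begin{proof}
Let $M=\lfloor\gamma\rfloor$. For $f$ on $\R^3$ with $|f|\le(1+r)^{-\gamma-2}$, set $\mathcal Rf(x)=\frac1{4\pi}\int K_M(x,y)f(y)\,dy$. Then $L\mathcal Rf=f$ away from $0$. By \eqref{eq:K} and $M<\gamma<M+1$, we have $|\mathcal Rf|\le Cr^{-\gamma}$ for $r\ge1/2$. Rescaled Schauder estimates give the corresponding bounds on derivatives. Composing $\mathcal R$ with an extension operator proves the first claim.

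For the second, cut off $u$ so that it is smooth in $\R^3$, and let $f=Lu$. By Liouville's theorem $u=\frac1{4\pi}\Phi*f$, and this differs from $\mathcal Rf$ by a sum of multipoles of orders at most $M$.
\end{proof}

\begin{lem}\label{l:S}
There is a linear operator $\mathcal S$ with the following properties. If $f$ is smooth and homogeneous of degree $-m-2$, with $m\ge1$, then $w=\mathcal S(f(\log r)^j)$ solves $Lw=f(\log r)^j$ and is a sum of terms of types $(m,i)$ with $i\le j+1$. The operator $\mathcal S$ preserves parity. The coefficient of $(\log r)^{j+1}$ is
\begin{equation}\label{eq:top}
\frac{(-1)^{m-1}}{4\pi(j+1)}\sum_{|\alpha|=m-1}\frac{\partial^\alpha\Phi(x)}{\alpha!}\int_{\Sp}y^\alpha f(y)\,d\mathcal H^2(y)\ \in\mathbf H_m ,
\end{equation}
and it vanishes if $f$ has parity $(-1)^m$. The same holds for $f\in C^{0,1/2}_{loc}$, with coefficients in $C^{2,1/2}_{loc}$.
\end{lem}

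\begin{proof}
We set
\[
4\pi\,w(x)=\int_{|y|<1}K_m(x,y)f(y)(\log|y|)^j\,dy+\int_{|y|>1}K_{m-1}(x,y)f(y)(\log|y|)^j\,dy .
\]
Both integrals converge by \eqref{eq:K}. The function $w$ solves the equation away from $0$, so it has the stated regularity. It has the parity of $f$, since $K_M(-x,-y)=K_M(x,y)$.

Now move the splitting from $|y|=1$ to $|y|=r$. After the substitution $y=ry'$, the two new integrals are sums of terms of types $(m,i)$ with $i\le j$. The difference is the integral of $(K_{m-1}-K_m)f(\log|y|)^j$ between the radii $1$ and $r$. Divided by $4\pi$, it equals \eqref{eq:top} times $(\log r)^{j+1}$.
\end{proof}

\end{document}
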